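\documentclass{amsart}
\usepackage{amscd,amssymb,amsmath,amsfonts}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\Kc{\mathbb K}
\newcommand\K{\mathcal K}
\newcommand\kk{\mathsf K}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\DD{\mathcal D}
\newcommand\eps{\varepsilon}
\newcommand\ka{\kappa}
\newcommand\Ga{\Gamma}
\newcommand\rtr{\rtimes_{red}}
\newcommand\cl[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On exactness in quantitative $K$-theory]{On exactness and periodicity in quantitative operator $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

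\begin{abstract}
In this paper, we give a short proof of the controlled six-term exact sequence of Oyono-Oyono and Yu, with its universal control pair. We deduce it from the ordinary six-term sequence of a product of filtered $C^*$-algebras whose filtrations have been rescaled. Controlled Bott periodicity follows, and neither proof uses $KK$-theory. The same products give the quantitative Baum-Connes theorems without a controlled Kasparov transformation.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The higher index of an elliptic operator can be represented, up to a small error in norm, by a projection or a unitary of finite propagation. Quantitative $K$-theory keeps track of the error $\eps$ and of the propagation $r$. It first appeared in Yu's work on finite asymptotic dimension \cite{y}, and Oyono-Oyono and Yu extended it to all filtered $C^*$-algebras in \cite{oy}. Their central theorem is a controlled six-term exact sequence: exactness holds after replacing $(\eps,r)$ by $(\lambda\eps,h_\eps r)$, where $\lambda$ and $h$ do not depend on the extension. They also obtain a controlled Bott periodicity, and they prove a quantitative Baum-Connes conjecture for groups which satisfy the usual conjecture with coefficients.

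The proof in \cite{oy} rebuilds $K$-theory with estimates. It passes through controlled conjugation and lifting lemmas, three separate exactness arguments, mapping cones, and a controlled action of $KK$-theory compatible with Kasparov products. Controlled exact sequences in other settings \cite{ch,da,gwy} have also been established by direct estimates.

\medskip

The aim of this paper is to derive the controlled theorems from the classical ones. We use three observations.
\begin{itemize}
\item A cubic polynomial squares the error and triples the propagation. Hence one value of $\eps$ is enough.
\item For fixed $\eps$, the limit $\varinjlim_r\prod_iK_*^{\eps,r}(A_i)$ is the ordinary $K$-theory of a $C^*$-algebra $\Pi A$, and the functor $\Pi$ is exact. This gives controls at $r=1$ which do not depend on the extension.
\item A filtration can be rescaled. Hence a control which does not depend on the extension is automatically linear in $r$.
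\end{itemize}
The only outside results needed for the six-term sequence are the basic theorems of $C^*$-algebra $K$-theory, as in \cite{we}.

The ingredients have precedents. The algebra $\Pi A$ and a controlled computation of its $K$-theory are in \cite{oyp}, where the non-unital case is deduced from the controlled six-term sequence. Zhang gives a direct proof of a version of that computation in \cite{z}. Our Theorem \ref{thm-product} is a variant of these results, and its cancellation argument is a shortened form of the Lipschitz homotopy trick of \cite{oy}. Testing a uniform statement on a product of counterexamples is the method used in \cite{oy} for the assembly map. Sequences of rescaled spaces are familiar in coarse geometry, see for instance \cite{wr}, and the cubic polynomial is the Newton-Schulz iteration \cite{bb}. What we have not found in the literature is their use to prove the six-term sequence and Bott periodicity themselves.

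The sections are arranged as follows. Section 2 fixes the definitions and reduces to one value of $\eps$. Section 3 computes $K_*(\Pi A)$. In Section 4 we construct the boundary map and prove the six-term sequence (Theorem \ref{thm-six}). Sections 5 and 6 treat Bott periodicity and the quantitative Baum-Connes conjecture, and Section 7 comments on the constants and the hypotheses.

\section{Quantitative $K$-theory}

In this section, we write the definitions of \cite{oy} in a form which treats both degrees at once.

\subsection{Cycles}
A \emph{filtration} of a $C^*$-algebra $A$ is an increasing family $(A_r)_{r>0}$ of self-adjoint subspaces, with dense union, such that $A_rA_s\subset A_{r+s}$. A homomorphism is \emph{filtered} if it respects these subspaces. We write $A^+$ for $A$ with a new unit adjoined, filtered by $A^+_r=A_r+\C$. A matrix over $A_r^+$ has \emph{propagation} $r$, and a matrix over $\C$ is \emph{scalar}.

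The \emph{defect} of an element $x$ of a unital $C^*$-algebra is
$$\delta(x)=\max\{\|x^*x-1\|,\|xx^*-1\|\}.$$
If $\delta(x)<1$, then $x$ is invertible and $\|x^{-1}\|\leq(1-\delta(x))^{-1/2}$. The unitary $\ka(x)=x|x|^{-1}$ then satisfies $\|x-\ka(x)\|=\||x|-1\|\leq\delta(x)$. The path $x|x|^{-t}$ joins $x$ to $\ka(x)$ with defect at most $\delta(x)$, and it is self-adjoint if $x$ is.

\begin{definition}
Let $0<\eps<1/4$ and $r>0$. An \emph{$\eps$-$r$-cycle} over $A$ is a matrix $x\in M_n(A^+_r)$ such that
\begin{itemize}
\item $x=x^*$ and $\delta(x)<4\eps$, in degree $0$;
\item $\delta(x)<\eps$, in degree $1$.
\end{itemize}
Two cycles $x,x'$ of degree $j$ are equivalent if $x\oplus e$ and $x'\oplus e'$ are joined by a path of $\eps$-$r$-cycles for some scalar unitary cycles $e,e'$. The classes form an abelian monoid $K_j^{\eps,r}(A)$ under block sum.
\end{definition}

Scalar cycles represent $0$, and conjugation by a scalar unitary does not change a class. For $\eps\leq\eps'$ and $r\leq r'$, we denote the obvious map $K_*^{\eps,r}(A)\to K_*^{\eps',r'}(A)$ by $\iota$. We argue in one degree at a time. \emph{In degree $0$, all unitaries, invertibles, paths and approximations which represent classes are understood to be self-adjoint.}

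These are the monoids of \cite{oy}. An odd cycle is an $\eps$-$r$-unitary. An even cycle is $2p-1$ for an $\eps$-$r$-projection $p$, and it corresponds to the class $[p,l]_{\eps,r}$, where $l$ is the number of positive eigenvalues of the scalar part of $2p-1$. If $A$ has a unit lying in every $A_r$, no unit is adjoined in \cite{oy}. This makes no difference: we then have $A^+=A\oplus\C$, and the component in $\C$ carries, up to homotopy, only the integer $l$.

\subsection{Controlled morphisms}
A \emph{control pair} $(\alpha,k)$ consists of a number $\alpha\geq1$ and a positive function $\eps\mapsto k_\eps$ on $(0,\frac1{4\alpha})$ which is bounded by a non-increasing function. Write $\K_*(A)$ for the family $(K_*^{\eps,r}(A))_{\eps,r}$. An \emph{$(\alpha,k)$-controlled morphism} $\F:\K_*(A)\to\K_*(B)$ is a family of homomorphisms
$$K_*^{\eps,r}(A)\longrightarrow K_*^{\alpha\eps,k_\eps r}(B)\qquad(0<\eps<\tfrac1{4\alpha},\ r>0)$$
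commuting with the maps $\iota$. A filtered homomorphism induces a $(1,1)$-controlled morphism.

Two controlled morphisms \emph{agree up to $(\lambda,h)$} if, followed by $\iota$, they give the same maps $K_*^{\eps,r}\to K_*^{\lambda\eps,h_\eps r}$. A \emph{$(\lambda,h)$-inverse} of $\F$ is a controlled morphism whose two composites with $\F$ agree with the identity up to $(\lambda,h)$.

\begin{definition}
Let $\F$ and $\G$ be composable controlled morphisms, with control pairs $(\alpha_\F,k_\F)$ and $(\alpha_\G,k_\G)$. They form a \emph{$(\lambda,h)$-exact} sequence if $\G\circ\F=0$ and the following holds for all $r>0$ and $0<\eps<\frac1{4\max\{\lambda\alpha_\F,\alpha_\G\}}$: for every $\eta\in K_*^{\eps,r}$ with $\G\eta=0$, there is $\xi\in K_*^{\lambda\eps,h_\eps r}$ with $\F\xi=\iota\eta$.
\end{definition}

\subsection{Reduction to one value of $\eps$}
Set $N(x)=\frac12x(3-x^*x)$.

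\begin{lemma}\label{lem-newton}
If $\delta(x)<1$, then $\delta(Nx)\leq\delta(x)^2$, and the segment from $x$ to $Nx$ has defect at most $\delta(x)$.
\end{lemma}
\begin{proof}
Put $t=1-x^*x$. The segment consists of the invertibles $x_s=x(1+st/2)$ for $0\leq s\leq1$, and $1-x_s^*x_s=1-(1-t)(1+st/2)^2$. For a real number $t\in(-1,1)$, this expression moves monotonically from $t$ to $(3t^2+t^3)/4\in[0,t^2]$. Finally, $x_sx_s^*$ and $x_s^*x_s$ have the same spectrum.
\end{proof}

Write $(\eps,r)\preceq(\eps',r')$ if $(4\eps)^{2^m}\leq4\eps'$ and $3^mr\leq r'$ for some integer $m\geq0$. The map $N$ is continuous and preserves self-adjointness, block sums and scalar unitaries. Hence $[x]\mapsto[N^mx]$ is a homomorphism $K_*^{\eps,r}(A)\to K_*^{\eps',r'}(A)$. It does not depend on $m$: if $m<m'$ both qualify, the broken line through $N^mx,\ldots,N^{m'}x$ consists of $\eps'$-$r'$-cycles. So these maps are closed under composition, commute with filtered homomorphisms, and include the maps $\iota$. We call them all $\iota$.

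For the rest of the paper we fix
$$\theta=10^{-3},\qquad \kk^r(A)=K_*^{\theta,r}(A).$$
Elements of $\kk^r(A)$ have \emph{scale} $r$, and a statement made \emph{at scale} $r'\geq r$ concerns their images in $\kk^{r'}(A)$. Let $\ell_\eps=3^m$, where $m\geq0$ is least with $(4\theta)^{2^m}\leq4\eps$. Then $\ell$ is non-increasing and $(\theta,r)\preceq(\eps,\ell_\eps r)$.

Suppose that homomorphisms $F:\kk^r(A)\to\kk^{cr}(B)$ are given for all $r$ and commute with increase of scale. For any $\alpha\geq\frac1{4\theta}$ and any non-increasing $k\geq c\ell$, the composites
\begin{equation}\label{eq-hat}
K_*^{\eps,r}(A)\xrightarrow{\ \iota\ }\kk^r(A)\xrightarrow{\ F\ }\kk^{cr}(B)\xrightarrow{\ \iota\ }K_*^{\alpha\eps,k_\eps r}(B)
\end{equation}
form an $(\alpha,k)$-controlled morphism $\widehat F$. Since the maps $\iota$ compose, $\widehat G\circ\widehat F$ equals $\widehat{GF}$ formed with the composite control pair, and $\widehat F=\iota$ when $F$ is an increase of scale.

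\section{Uniform products}

The purpose of this section is to turn statements about ordinary $K$-theory into controlled statements with universal constants.

\subsection{$K$-theory of a uniform product}
Let $\Kc$ be the algebra of compact operators on $\ell^2(\N)$, and let $(A_i)_{i\in I}$ be a family of filtered $C^*$-algebras. A bounded family of matrices $a_i\in M_{n_i}(A_i)$ has \emph{finite propagation} if the $a_i$ have a common propagation $r$. The sizes $n_i$ need not be bounded. We denote by $\Pi A$ the closure of the set of these families in $\prod_i\Kc\otimes A_i$.

We write $\Pi A^+$ for the algebra obtained from the family $(A_i^+)$. For $\mathbf n=(n_i)$, let $M_{\mathbf n}(A^+)$ be its corner cut out by the projection $(I_{n_i})$. The split extension $0\to\Pi A\to\Pi A^+\to\Pi\C\to0$ identifies $K_*(\Pi A)$ with $K_*(\Pi A^+)/K_*(\Pi\C)$. Thus an invertible $x\in M_{\mathbf n}(A^+)$ has a class $\cl x\in K_*(\Pi A)$. In degree $0$, this is the class of its positive spectral projection. With block sums taken coordinatewise, we have:
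\begin{enumerate}
\item[(a)] every class is $\cl x$ for some unitary $x$;
\item[(b)] $\cl{x\oplus x'}=\cl x+\cl{x'}$;
\item[(c)] two unitaries $x,x'$ have the same class if and only if $x\oplus e$ and $x'\oplus e'$ are homotopic unitaries for some families $e,e'$ of scalar unitaries.
\end{enumerate}
This is the usual description of $K$-theory, read modulo scalar classes. Indeed, $\Pi A^+$ is the inductive limit of the unital algebras $M_{\mathbf n}(A^+)$, and $M_k(M_{\mathbf n}(A^+))=M_{k\mathbf n}(A^+)$. Blocks may be rearranged coordinatewise because the unitary group of $\prod_iM_{n_i}(\C)$ is connected. Differences are not needed in degree $0$ because $-[p]=[1-p]$ modulo scalar classes.

\begin{theorem}\label{thm-product}
For every $\eps\in(0,1/4)$, the formula $\Phi(([x_i])_i)=\cl{(x_i)_i}$ defines a natural isomorphism
$$\Phi:\varinjlim_r\prod_{i\in I}K_*^{\eps,r}(A_i)\longrightarrow K_*(\Pi A).$$
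\end{theorem}
\begin{proof}
A family $x=(x_i)$ of $\eps$-$r$-cycles lies in some $M_{\mathbf n}(A^+)$ and has defect at most $4\eps$. So it is invertible, with $\|x^{-1}\|\leq(1-4\eps)^{-1/2}$.

Let us check that $\Phi$ is well defined. Suppose that $[x_i]=[x_i']$ for all $i$. After adding scalars, we may assume that $x_i$ and $x'_i$ are homotopic. Choose $\eps$-$r$-cycles $x_i=x_{i,0},x_{i,1},\ldots,x_{i,m_i}=x'_i$, with $m_i\geq2$, whose consecutive distances are at most $\frac12(1-4\eps)^{1/2}$. Put
$$y_i=x_{i,1}\oplus\cdots\oplus x_{i,m_i-1}.$$
Then $y=(y_i)$ is a family of $\eps$-$r$-cycles, and $\|x\oplus y-y\oplus x'\|\leq\frac12(1-4\eps)^{1/2}$. The segment from $x\oplus y$ to $y\oplus x'$ therefore consists of invertibles. Hence $\cl x+\cl y=\cl y+\cl{x'}$, and $\cl x=\cl{x'}$.

The map $\Phi$ is additive by (b). It is onto by (a), since a family of finite propagation close enough to a unitary is a family of cycles with the same class.

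Suppose finally that $x,x'$ are families of $\eps$-$r$-cycles with $\cl x=\cl{x'}$. Replacing them by $Nx,Nx'$ does not change the elements of the limit. So we may assume that the defects of the families are strictly less than $4\eps$ in degree $0$, and than $\eps$ in degree $1$. By (c), after adding scalars, $\ka(x)$ and $\ka(x')$ are homotopic unitaries in some $M_{\mathbf n}(A^+)$. Thus $x$ and $x'$ are joined by a path in the open set defined by this strict inequality. Replace the path by a broken line in the same open set whose vertices have finite propagation. The coordinates of this line are homotopies of $\eps$-$r'$-cycles, with $r'$ independent of $i$. Hence $\Phi$ is one-to-one.
\end{proof}

When $I$ is a point, we recover the isomorphism $\varinjlim_rK_*^{\eps,r}(A)\cong K_*(A)$.

\subsection{Universal constants}

\begin{lemma}\label{lem-uniform}
Let $P(\omega,C)$ be a statement about an object $\omega$ and a number $C\geq1$ which remains true when $C$ increases. Suppose that for every sequence $(\omega_i)$ there is $C$ such that $P(\omega_i,C)$ holds for all $i$. Then there is $C$ such that $P(\omega,C)$ holds for all $\omega$.
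\end{lemma}
\begin{proof}
Otherwise, choose for each integer $i\geq1$ an $\omega_i$ such that $P(\omega_i,i)$ fails.
\end{proof}

If $A$ is filtered and $r>0$, then $(A_{rt})_{t>0}$ is another filtration of $A$, and its monoid of scale $t$ is $\kk^{rt}(A)$. Consider an assertion that data of scale $r$ have some property at scale $Cr$, over a class of algebras which is stable under rescaling. We may rescale each instance so that $r=1$ and apply Lemma \ref{lem-uniform}. So, to find a constant $C$ valid for all algebras, all $r$ and all data, \emph{it is enough to find one for each sequence of data of scale $1$}. We refer to this as \emph{uniformity}.

\section{Extensions of filtered $C^*$-algebras}

In this section, we apply uniformity to the classical six-term sequence, first to construct the boundary map and then to prove exactness.

\subsection{Admissible extensions}
Let $0\to J\xrightarrow{\jmath}A\xrightarrow{q}Q\to0$ be an extension with $A$ filtered. Put $J_r=J\cap A_r$ and $Q_r=q(A_r)$.

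\begin{definition}
The extension is \emph{admissible} if, for all $n$ and $r$, every $x\in M_n(Q_r)$ has a lift in $M_n(A_r)$ of norm at most $2\|x\|$.
\end{definition}

Admissibility is stable under rescaling. It holds for the \emph{semi-split} extensions of \cite{oy}, which have a completely positive section $s$ with $s(Q_r)\subset A_r$. (As usual, the section is taken contractive; see Section \ref{sec-comments}.) More generally, it holds when the maps $A_r/J_r\to Q_r$ are complete isometries.

\begin{lemma}\label{lem-exact}
For a family of admissible extensions, the ideals $J_i$ are filtered and the sequence $0\to\Pi J\to\Pi A\to\Pi Q\to0$ is exact.
\end{lemma}
\begin{proof}
Families of finite propagation lift, so $\Pi A\to\Pi Q$ has dense range and is onto. Let $a$ be in its kernel, and let $a'$ have finite propagation with $\|a-a'\|\leq t$. Then $\|q(a')\|\leq t$, so $q(a')$ has a lift $a''$ of finite propagation and norm at most $2t$. The family $a'-a''$ has finite propagation, has entries in the $J_i$, and is within $3t$ of $a$. Thus $a\in\Pi J$. The same argument in $A_i$ shows that $\bigcup_r(J_i)_r$ is dense in $J_i$.
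\end{proof}

We write $\partial:K_*(\Pi Q)\to K_*(\Pi J)$ for the ordinary boundary map of this sequence.

\subsection{The boundary map}
The next definition is the usual recipe for the exponential and index maps, with a fixed tolerance. Write $a\approx b$ for $\|a-b\|\leq0.01$, and put $\gamma=I_n\oplus-I_n$.

\begin{definition}
Classes $\xi\in\kk^r(Q)$ and $\eta\in\kk^r(J)$ of opposite degrees are \emph{linked} if they are represented by $\theta$-$r$-cycles $x\in M_n(Q^+)$ and $y$ with the following property.
\begin{itemize}
\item If $\xi$ is even, there is a self-adjoint $a\in M_n(A_r^+)$ such that $\|a\|\leq2$, $q(a)\approx\frac12(1+x)$ and $y\approx e^{2\pi\imath a}$.
\item If $\xi$ is odd, there are odd $\theta$-$r$-cycles $v\in M_n(Q^+)$ and $w\in M_{2n}(A^+)$ such that $q(w)\approx x\oplus v$ and $y\approx w\gamma w^*$.
\end{itemize}
\end{definition}

The zero classes are linked. Links are preserved by increase of scale, by filtered morphisms of extensions, and by sums (permute the blocks in the odd case).

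\begin{lemma}\label{lem-link}
Consider a family of admissible extensions and classes $\xi_i\in\kk^r(Q_i)$.
\begin{enumerate}
\item At some scale $r'$ independent of $i$, each $\xi_i$ is linked to a class in $\kk^{r'}(J_i)$.
\item If each $\xi_i$ is linked to $\eta_i\in\kk^r(J_i)$, then $\partial\Phi((\xi_i))=\Phi((\eta_i))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in M_{\mathbf n}(Q^+)$ be a family of cycles representing the $\xi_i$. The classical formulas \cite[Chapters 8 and 9]{we} give $\partial\cl x=\cl{y'}$, where
\begin{itemize}
\item in the even case, $y'=e^{2\pi\imath a'}\in M_{\mathbf n}(J^+)$ for any self-adjoint lift $a'$ of the projection $p=\frac12(1+\ka(x))$;
\item in the odd case, $y'=w'\gamma w'^*\in M_{2\mathbf n}(J^+)$ for any unitary lift $w'$ of $u=\ka(x)\oplus\ka(v)$, where $v\in M_{\mathbf n}(Q^+)$ is a family of odd $\theta$-$r$-cycles.
\end{itemize}
Note that $\|p-\frac12(1+x)\|\leq2\theta$ and $\|u-x\oplus v\|\leq\theta$.

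(1) A lift $a'$ of norm at most $1$ exists, and a lift $w'$ exists for $v=x^*$. Approximate $a'$ or $w'$, and also $y'$, by families of finite propagation. If the approximations are close enough, their coordinates are the required links.

(2) Assemble the data of the links into families $x,y,a$ or $x,y,v,w$. We use the fact that an element of a quotient $C^*$-algebra has a lift of the same norm.

In the even case $\|q(a)-p\|\leq0.012$, so we can choose $a'$ within $0.012$ of $a$. Then $\|y-y'\|\leq0.01+2\pi\cdot0.012<1$.

In the odd case $\|q(\ka(w))-u\|\leq0.012$, so $u$ has a lift $w_1$ within $0.012$ of the unitary $\ka(w)$. The unitary lift $w'=\ka(w_1)$ is within $0.012$ of $w_1$, hence within $0.025$ of $w$. Then $\|y-y'\|\leq0.01+3\cdot0.025<1$.

Since $y'$ is unitary, we get $\cl y=\cl{y'}$ in both cases.
\end{proof}

\begin{proposition}\label{prop-boundary}
There is a constant $c\geq1$ such that every admissible extension has homomorphisms of odd degree
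$$D:\kk^r(Q)\to\kk^{cr}(J)\qquad(r>0)$$
with $D\xi=\iota\eta$ whenever $\xi$ and $\eta$ are linked. They commute with increase of scale, with rescaling and with filtered morphisms of extensions. For every family of admissible extensions, $\partial\Phi((\xi_i))=\Phi((D\xi_i))$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-link}(1) and uniformity, there is $C$ such that every $\xi\in\kk^r(Q)$ is linked at scale $Cr$ to some $\eta$. By Lemma \ref{lem-link}(2), the injectivity of $\Phi$ and uniformity, we can also arrange that two classes of scale $r$ linked to the same class are equal at scale $Cr$.

Put $c=C^2$ and let $D\xi$ be the image of $\eta$ at scale $cr$. This does not depend on the choice of $\eta$. The stated properties follow from those of links and from Lemma \ref{lem-link}(2).
\end{proof}

\subsection{The six-term sequence}

\begin{proposition}\label{prop-six}
There is a constant $L\geq c$ such that the following holds for every admissible extension, every $r>0$, and each of the pairs $(F,G)=(\jmath_*,q_*)$, $(q_*,D)$, $(D,\jmath_*)$, in both degrees.
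\begin{enumerate}
\item If $\xi$ has scale $r$, then $GF\xi=0$ at scale $Lr$.
\item If $\eta$ has scale $r$ and $G\eta=0$, then $F\xi=\iota\eta$ for some $\xi$ of scale $Lr$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a sequence of admissible extensions. By Theorem \ref{thm-product} and Proposition \ref{prop-boundary}, the maps induced by $\jmath_*,q_*,D$ on the limits $\varinjlim_r\prod_i\kk^r$ form the ordinary six-term sequence of $0\to\Pi J\to\Pi A\to\Pi Q\to0$. This sequence is exact.

So, for classes $\xi_i$ of scale $1$, the $GF\xi_i$ all vanish at a common scale. For classes $\eta_i$ of scale $1$ with $G\eta_i=0$, there are classes $\xi_i$ of a common scale such that $F\xi_i=\eta_i$ at a common scale. Raising the scale of the $\xi_i$ gives $F\xi_i=\iota\eta_i$. We conclude by uniformity.
\end{proof}

Fix $\alpha\geq\frac1{4\theta}$ and a non-increasing function $k\geq L\ell$, for instance $\alpha=250$ and $k=L\ell$. We define the $(\alpha,k)$-controlled boundary morphism $\DD_{J,A}=\widehat D$ by (\ref{eq-hat}). It is natural. Proposition \ref{prop-boundary}, applied to a single extension, shows that it induces the usual boundary map in $K$-theory.

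\begin{theorem}\label{thm-six}
Let $\lambda=\alpha^2$ and $h_\eps=k_\eps^2$. For every admissible extension, and in particular for every semi-split extension of filtered $C^*$-algebras, the following sequence is $(\lambda,h)$-exact:
$$\begin{CD}
\K_0(J) @>\jmath_*>> \K_0(A) @>q_*>>\K_0(Q)\\
@A\DD_{J,A}AA @. @VV\DD_{J,A}V\\
\K_1(Q) @<q_*<< \K_1(A) @<\jmath_*<< \K_1(J).
\end{CD}$$
\end{theorem}
\begin{proof}
We have $q_*\jmath_*=0$, because $q\jmath$ sends every cycle to a scalar one. The other two composites vanish by Proposition \ref{prop-six}(1), because the last arrow of (\ref{eq-hat}) factors through scale $Lr$.

Let $\F,\G$ be consecutive arrows, and let $F,G$ be the corresponding maps of Proposition \ref{prop-six}. Let $\eps<\frac1{4\lambda\alpha_\F}$, and let $\eta\in K_*^{\eps,r}$ satisfy $\G\eta=0$. Since $\alpha\eps<\theta$, the image of $\eta$ in $\kk^{k_\eps r}$ is killed by $G$. Proposition \ref{prop-six}(2) gives $\xi$ of scale $Lk_\eps r$ with $F\xi=\iota\eta$.

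Since $(\theta,Lk_\eps r)\preceq(\lambda\eps,h_\eps r)$, the class $\xi$ has an image $\xi'\in K_*^{\lambda\eps,h_\eps r}$. We claim that $\F\xi'=\iota F\xi=\iota\eta$. For $\jmath_*$ and $q_*$, this holds because they commute with all the maps $\iota$. For $\DD_{J,A}$, we have $\lambda\eps<\theta$, and the first arrow of (\ref{eq-hat}) sends $\xi'$ back to $\xi$ at scale $h_\eps r$. The claim then holds because $D$ commutes with increase of scale.
\end{proof}

\begin{remark}\label{rem-compare}
The morphism $\DD_{J,A}$ is the boundary morphism of \cite{oy}. The latter sends an $\eps$-$r$-projection $p$ to an almost unitary within $O(\eps)$ of $e^{2\pi\imath s(p)}$. It sends an $\eps$-$r$-unitary $u$ to an almost projection within $O(\eps)$ of $w(I_n\oplus0)w^*$, where $v$ and $w$ have defect $O(\eps)$ and $\|q(w)-u\oplus v\|=O(\eps)$. The implied constants are universal, and the data have propagation $k'_\eps r$ for a universal non-increasing $k'\geq1$.

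For $\eps$ below an absolute constant, these data form a link of scale $k'_\eps r$, once $u$ and $v$ are padded to the same size. By Proposition \ref{prop-boundary}, the two boundary maps agree in $\kk^{ck'_\eps r}(J)$. Hence they coincide as $(\alpha,k)$-controlled morphisms when $\alpha$ is large and $k\geq L\ell k'$, and Theorem \ref{thm-six} applies to this choice.
\end{remark}

\begin{remark}
In later accounts, such as \cite{oyp}, odd $\eps$-$r$-cycles are identified along homotopies of $3\eps$-$2r$-cycles, which produces a group $\bar K_1^{\eps,r}$. For small $\eps$ there are obvious maps $K_1^{\eps,r}\to\bar K_1^{\eps,r}\to K_1^{3\eps,2r}$. Inserting them in (\ref{eq-hat}) and in the last proof gives the theorem for that convention, with larger universal constants.
\end{remark}

\section{Controlled Bott periodicity}

In this section, we apply the preceding results to the cone $CA=C_0((0,1],A)$ and the suspension $SA=C_0((0,1),A)$, filtered pointwise. The extension $0\to SA\to CA\to A\to0$ is semi-split by $a\mapsto(t\mapsto ta)$. We write $D_A$ and $\DD_A$ for its boundary maps.

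When the $A_r$ are closed, we filter a spatial tensor product $R\otimes A$ by the closures of the algebraic tensor products of $R$ and $A_r$. The Toeplitz extension
$$0\to\Kc\otimes A\to\mathcal T_0\otimes A\to SA\to0$$
is then semi-split, and we write $D'_A$ and $\DD'_A$ for its boundary maps. Let $m:A\to\Kc\otimes A$ be the corner inclusion. For the appropriate orientation of the circle, classical Bott periodicity says that the cone boundary followed by the Toeplitz boundary is $m_*$ on ordinary $K$-theory.

\begin{theorem}\label{thm-bott}
There is a control pair $(\lambda',h')$ such that, for every filtered $C^*$-algebra $A$, the morphism $\DD_A:\K_*(A)\to\K_{*+1}(SA)$ has a natural $(\lambda',h')$-inverse $\mathcal B_A$. If the $A_r$ are closed, then $m_*\circ\mathcal B_A$ agrees with $\DD'_A$ up to $(\lambda',h')$.
\end{theorem}
\begin{proof}
A cycle $x$ over $CA$ is joined to a scalar cycle by $x_s(t)=x(st)$, so $\kk^r(CA)=0$. For any sequence $(A_i)$, Theorem \ref{thm-product} gives $K_*(\Pi CA)=0$, so $\partial:K_*(\Pi A)\to K_*(\Pi SA)$ is bijective. By uniformity, there is a constant $b$ such that
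\begin{itemize}
\item for every $\eta\in\kk^r(SA)$, there is $\xi\in\kk^{br}(A)$ with $D_A\xi=\iota\eta$;
\item two classes of scale $r$ with the same image under $D_A$ are equal at scale $br$.
\end{itemize}
Let $B_A\eta$ be the image of $\xi$ at scale $b^2r$. It does not depend on the choice of $\xi$. Hence $B_A$ is additive, natural and compatible with increase of scale. Both $B_AD_A$ and $D_AB_A$ are the increase of scale by the factor $cb^2$. Thus $\mathcal B_A=\widehat{B_A}$ is an inverse of $\DD_A$ with universal control.

For the last assertion, consider the homomorphisms $R\otimes\Pi A\to\Pi(R\otimes A)$ given by $f\otimes(a_i)\mapsto(f\otimes a_i)$. They map the cone and Toeplitz extensions of $\Pi A$ to the uniform products of those of the $A_i$. By naturality of boundary maps and classical periodicity for $\Pi A$, the families $(D'_{A_i}D_{A_i})$ and $(m_*)$ induce the same map on $K_*(\Pi A)$. By uniformity, $D'_AD_A=m_*$ after a universal increase of scale. It remains to compose with $B_A$ and apply (\ref{eq-hat}).
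\end{proof}

The last assertion identifies $\mathcal B_A$ with the inverse used in \cite{oy}, which is the Toeplitz boundary read through Morita equivalence.

\section{The quantitative Baum-Connes conjecture}

In this section, we obtain the quantitative assembly maps from the usual one by means of Theorem \ref{thm-product}. The quantitative statements then follow by the product argument of \cite{oy}. Sections 4 and 5 are not used. For a construction by a polynomial index formula, see \cite{af}.

\subsection{Quantitative assembly maps}
Let $\Ga$ be a finitely generated group with a word length, and let $P_d(\Ga)$ be its Rips complex at scale $d$. For a $\Ga$-$C^*$-algebra $A$, we filter $A\rtr\Ga$ by the functions supported in the ball of radius $r$. Put $R^d(A)=KK_*^\Ga(C_0(P_d(\Ga)),A)$. For non-separable $A$, this means the limit over separable invariant subalgebras. The Baum-Connes map $\mu_A$ is the limit over $d$ of natural maps $\mu_A^d:R^d(A)\to K_*(A\rtr\Ga)$ \cite{bch}.

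We use the standard fact that $X\mapsto KK_*^\Ga(C_0(X),A)$ is a homology theory on proper cocompact $\Ga$-CW-complexes, natural in $A$, whose value on $\Ga/H$ is $K_*(A\rtimes H)$ for a finite subgroup $H$. For sequences, the second half of the next lemma is \cite[Proposition 3.4]{oyr}.

\begin{lemma}\label{lem-crossed}
Let $(A_i)_{i\in I}$ be a family of $\Ga$-$C^*$-algebras and let $B=\prod_i\Kc\otimes A_i$. The coordinate maps induce isomorphisms $B\rtr\Ga\cong\Pi(A\rtr\Ga)$ and $R^d(B)\cong\prod_iR^d(A_i)$.
\end{lemma}
\begin{proof}
The map $B\rtr\Ga\to\prod_i\Kc\otimes(A_i\rtr\Ga)$ is injective, because an element of a reduced crossed product is determined by its Fourier coefficients. Its range is $\Pi(A\rtr\Ga)$, because balls are finite and Fourier coefficients are bounded by the norm.

The second map comes from a transformation of homology theories. By induction over the finitely many orbits of cells in the barycentric subdivision of $P_d(\Ga)$, it suffices to treat $\Ga/H$ with $H$ finite. There the claim is that $K_*(\prod_i\Kc\otimes(A_i\rtimes H))=\prod_iK_*(A_i\rtimes H)$. This is Theorem \ref{thm-product} for constant filtrations.
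\end{proof}

\begin{proposition}
For all $d>0$ and $\eps\in(0,1/4)$, there are a number $r_{d,\eps}$ and maps
$$\mu_A^{\eps,r,d}:R^d(A)\to K_*^{\eps,r}(A\rtr\Ga)\qquad(A\text{ separable},\ r\geq r_{d,\eps}),$$
compatible with increase of $r$, such that for every family $(A_i)$ and all $z_i\in R^d(A_i)$,
\begin{equation}\label{eq-assembly}
\mu_B^d((z_i)_i)=\Phi\big((\mu_{A_i}^{\eps,r,d}(z_i))_i\big).
\end{equation}
Any two such systems agree for $r$ beyond a bound independent of $A$.
\end{proposition}
\begin{proof}
Let $I$ be a set of representatives for the isomorphism classes of pairs $(A,z)$, with $A$ separable and $z\in R^d(A)$. Let $B_I$ be the corresponding product, and let $\tau\in R^d(B_I)$ have coordinate $z$ at $(A,z)$. Write $\mu^d_{B_I}(\tau)=\Phi((\eta_{A,z}))$, with classes $\eta_{A,z}$ of a common propagation $r_{d,\eps}$, and put $\mu_A^{\eps,r,d}(z)=\iota\eta_{A,z}$.

Any family $(A_i,z_i)$ is obtained by reindexing, which gives an equivariant homomorphism $B_I\to B$ sending $\tau$ to $(z_i)$. So (\ref{eq-assembly}) follows from naturality. Uniqueness follows from (\ref{eq-assembly}), the injectivity of $\Phi$ and Lemma \ref{lem-uniform}.
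\end{proof}

The argument for uniqueness also shows that these maps are additive and natural once $r_{d,\eps}$ is large enough. The maps of \cite{oy} satisfy (\ref{eq-assembly}) as well, because they lift $\mu^d$ and are natural for the coordinate maps of $B$. We use only (\ref{eq-assembly}) and compatibility in $r$, so what follows applies to either construction.

\subsection{Quantitative statements}
The conjecture of \cite{oy} concerns the following two statements, where $d\leq d'$, $\eps'\leq\eps$ and $r\geq\max\{r',r_{d,\eps}\}$.
\begin{description}
\item[$QI_A(d,d',r,\eps)$] every $z\in R^d(A)$ with $\mu_A^{\eps,r,d}(z)=0$ vanishes in $R^{d'}(A)$.
\item[$QS_A(d,r,r',\eps,\eps')$] the range of $\mu_A^{\eps,r,d}$ contains $\iota K_*^{\eps',r'}(A\rtr\Ga)$.
\end{description}

\begin{theorem}\label{thm-bc}
Fix $0<\eps'\leq\eps<1/4$ and a class $\mathcal C$ of separable $\Ga$-$C^*$-algebras. Let $B$ range over the products $\prod_{i\in\N}\Kc\otimes A_i$ with all $A_i$ in $\mathcal C$.
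\begin{enumerate}
\item All the $\mu_B$ are one-to-one if and only if, for all $d$ and $r\geq r_{d,\eps}$, there is $d'$ such that $QI_A(d,d',r,\eps)$ holds for every $A\in\mathcal C$.
\item All the $\mu_B$ are onto if and only if, for every $r'$, there are $d$ and $r$ such that $QS_A(d,r,r',\eps,\eps')$ holds for every $A\in\mathcal C$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By (\ref{eq-assembly}), $\mu_B^d((z_i))=0$ exactly when the $\mu_{A_i}^{\eps,r,d}(z_i)$ vanish for a common $r$. By Lemma \ref{lem-crossed}, $(z_i)$ vanishes in $\varinjlim_dR^d(B)$ exactly when the $z_i$ vanish in $R^{d'}(A_i)$ for a common $d'$. This proves the ``if'' part and, with Lemma \ref{lem-uniform}, the converse.

(2) Every class in $K_*(B\rtr\Ga)$ is $\Phi((y_i))$, with $y_i\in K_*^{\eps',r'}(A_i\rtr\Ga)$ for some $r'$. So the ``if'' part follows from (\ref{eq-assembly}).

Conversely, suppose that the condition fails for some $r'$. For each pair of positive integers $i=(d,r)$ with $r\geq\max\{r',r_{d,\eps}\}$, choose $A_i\in\mathcal C$ and a class $y_i$ violating $QS_{A_i}(d,r,r',\eps,\eps')$. If $\Phi((y_i))=\mu_B^d((z_i))$ for an integer $d$, then for a large integer $r$ we have $\mu_{A_i}^{\eps,r,d}(z_i)=\iota y_i$ for all $i$. This is false at $i=(d,r)$, so $\mu_B$ is not onto.
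\end{proof}

For $\mathcal C=\{A\}$, these are the two equivalences of \cite{oy} for the coefficient algebra $\ell^\infty(\N,\Kc\otimes A)$. Both sides of $\mu_B$ are limits over separable invariant subalgebras, so taking for $\mathcal C$ all separable algebras gives the following.

\begin{corollary}
If $\mu_A$ is one-to-one (resp.\ onto) for every separable $A$, then the quantitative condition in (1) (resp.\ (2)) of Theorem \ref{thm-bc} holds, with parameters independent of $A$.
\end{corollary}

The injectivity hypothesis holds when $\Ga$ coarsely embeds in a Hilbert space \cite{sty}. Both hypotheses hold when $\Ga$ has the Haagerup property \cite{hk}.

\section{Further comments}\label{sec-comments}

The dependence on $\eps$ in Theorem \ref{thm-six} is explicit. We have $\ell_\eps=O((\log\frac1\eps)^{\log_23})$, so for $k=L\ell$ both $k_\eps$ and $h_\eps$ are bounded by powers of $\log\frac1\eps$ as $\eps\to0$. The absolute constants $c$ and $L$, however, come from Lemma \ref{lem-uniform}, and our proof gives no numerical value for them.

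The constant $2$ in the definition of admissibility could be replaced by any fixed number, but some bound is necessary. This is why sections must be taken contractive, as they are in the proofs of \cite{oy}. To see it, let $M>1$ and filter $A=C_0((0,M],\Kc)$ by the polynomials of degree at most $r$. Let $q$ be evaluation at $1$. The section $a\mapsto(t\mapsto ta)$ is filtered and completely positive, of norm $M$. By Markov's inequality, an odd $\eps$-$r$-cycle over $J=\ker q$ is $4r^2/M$-Lipschitz. If $r^2<M/8$, its restriction to $[0,1]$ is a contractible loop, so its class in $K_1(J)\cong\mathbb Z$ is zero. Yet a rank one projection in $Q_1=\Kc$ has non-zero boundary. Hence no control pair works for all $M$.

\begin{thebibliography}{99}

\bibitem{af}
V. Alekseev and M. Finn-Sell.
\newblock Controlled analytic properties and the Baum-Connes conjecture.
\newblock arXiv:2611.36244, 2026.

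\bibitem{bch}
P. Baum, A. Connes, and N. Higson.
\newblock Classifying space for proper actions and $K$-theory of group $C^*$-algebras.
\newblock {\em Contemp. Math.}, 167:240--291, 1994.

\bibitem{bb}
\AA. Bj\"orck and C. Bowie.
\newblock An iterative algorithm for computing the best estimate of an orthogonal matrix.
\newblock {\em SIAM J. Numer. Anal.}, 8:358--364, 1971.

\bibitem{ch}
Y. C. Chung.
\newblock Quantitative $K$-theory for Banach algebras.
\newblock arXiv:1611.08790.

\bibitem{da}
C. Dell'Aiera.
\newblock Controlled $K$-theory for groupoids and applications to coarse geometry.
\newblock arXiv:1710.06099.

\bibitem{gwy}
E. Guentner, R. Willett, and G. Yu.
\newblock Dynamical complexity and controlled operator $K$-theory.
\newblock arXiv:1609.02093.

\bibitem{hk}
N. Higson and G. Kasparov.
\newblock $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space.
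\newblock {\em Invent. Math.}, 144(1):23--74, 2001.

\bibitem{oyr}
H. Oyono-Oyono and G. Yu.
\newblock $K$-theory for the maximal Roe algebra of certain expanders.
\newblock {\em J. Funct. Anal.}, 257(10):3239--3292, 2009.

\bibitem{oy}
H. Oyono-Oyono and G. Yu.
\newblock On quantitative operator $K$-theory.
\newblock arXiv:1106.2419; {\em Ann. Inst. Fourier}, 65(2):605--674, 2015.

\bibitem{oyp}
H. Oyono-Oyono and G. Yu.
\newblock Persistence approximation property and controlled operator $K$-theory.
\newblock arXiv:1403.7499.

\bibitem{sty}
G. Skandalis, J.-L. Tu, and G. Yu.
\newblock The coarse Baum-Connes conjecture and groupoids.
\newblock {\em Topology}, 41(4):807--834, 2002.

\bibitem{we}
N. E. Wegge-Olsen.
\newblock {\em $K$-theory and $C^*$-algebras}.
\newblock Oxford University Press, 1993.

\bibitem{wr}
N. Wright.
\newblock The coarse Baum-Connes conjecture via $C_0$ coarse geometry.
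\newblock {\em J. Funct. Anal.}, 220(2):265--303, 2005.

\bibitem{y}
G. Yu.
\newblock The Novikov conjecture for groups with finite asymptotic dimension.
\newblock {\em Ann. of Math. (2)}, 147(2):325--355, 1998.

\bibitem{z}
J. Zhang.
\newblock On the quantitative coarse Baum-Connes conjecture with coefficients.
\newblock arXiv:2410.11929.

\end{thebibliography}

\end{document}
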